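# An elementary proof of the non-integrability of the minimum-time Kepler problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orieux, Caillau, Combot and Féjoz proved, using differential Galois theory, that the minimum-time Kepler problem is not meromorphically Liouville integrable. We give a short, self-contained proof. We linearize along an extremal on which the spacecraft hovers at rest. In imaginary time the transverse linearized equations have positive coefficients, and this positivity gives the obstruction. The argument also applies in every dimension $d\ge 2$ and to other central forces.

## 1. Introduction

Consider time minimization for the planar system $\ddot q=-q/|q|^3+u$ with $|u|\le 1$. Put $v=\dot q$, and let $w$ and $p$ be the adjoint variables of $q$ and $v$. Pontryagin's maximum principle gives the Hamiltonian

$$H=w\cdot v-\frac{p\cdot q}{r^3}+\rho ,$$

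where $r=|q|$ and $\rho=|p|$. Following [1], we regard $H$ as a holomorphic function on

$$\mathcal M=\{(q,v,w,p,r,\rho)\in\mathbb C^8\times(\mathbb C^*)^2:\ r^2=q\cdot q,\ \rho^2=p\cdot p\}.$$

The dot product is complex bilinear. The functions $(q,v,w,p)$ are local coordinates on $\mathcal M$, and the symplectic form is

$$\omega=\sum_j (dq_j\wedge dw_j+dv_j\wedge dp_j).$$

A Hamiltonian with $n$ degrees of freedom is *meromorphically Liouville integrable* if it has $n$ meromorphic first integrals that Poisson commute and whose differentials are independent on a dense open set. Here $n=4$.

**Theorem 1** (Orieux–Caillau–Combot–Féjoz [1]). *The Hamiltonian $H$ is not meromorphically Liouville integrable on $\mathcal M$.*

### Previous work

The only earlier proof I know is that of [1]. It linearizes along a collision orbit of complex energy and reduces the normal variational equation, by a cyclic vector, to a scalar equation of order four. It then finds a solution containing an integral of a hypergeometric function. Kimura's classification, the Galois correspondence and Schlesinger's density theorem show that the differential Galois group is not virtually abelian. The Morales–Ramis theorem [3], which itself rests on Ziglin's lemma, concludes the proof.

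### What is new

The proof below uses none of those results, and no special functions or computer algebra. It needs only linear algebra, power series and the local flow of a holomorphic vector field. There are two simplifications.

1. We replace the collision orbit by a solution with constant $q$. We never solve or reduce its variational equation. We only observe that one of its solutions is positive and increasing.
2. The two monodromy matrices that occur are unipotent. For such matrices the integrability criterion has a short direct proof (Lemma 2).

The same proof gives a more general statement, which includes the spatial problem (Theorem 3).

The idea of testing integrability by monodromy along a complex solution is Ziglin's [2]. The idea of linearizing transversally to a radial motion comes from [1]. Lemma 2 is an elementary case of the Morales–Ramis principle [3]. Its proof uses the classical formal logarithm of a unipotent map (see [4, §3]), which we construct as we go.

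## 2. A lemma on commuting functions

**Lemma 2.** *Let $\omega$ be a constant symplectic form on $\mathbb C^{2n}$. Let $F_1,\dots,F_n$ be Poisson commuting meromorphic germs at $0$ with $dF_1\wedge\dots\wedge dF_n\not\equiv0$. Suppose that two holomorphic germs*

$$g_j(z)=z+N_jz+O(|z|^2),\qquad N_j^2=0\qquad (j=1,2)$$

*satisfy $F_\nu\circ g_j=F_\nu$ for all $\nu$. Then $\omega(N_1z,N_2z)=0$ for all $z\in\mathbb C^{2n}$.*

*Proof.* Let $g(z)=z+Nz+\cdots$ be either germ. We will differentiate its iterate $g^k$ with respect to $k$.

Choose linear coordinates in which $N$ is strictly triangular. Consider the operator $U:f\mapsto f\circ g$ on power series truncated at any fixed degree. In the basis of monomials, ordered by degree and then lexicographically, $U$ is triangular with ones on the diagonal. So $U-I$ is nilpotent, and

$$U^k=\sum_l\binom kl(U-I)^l$$

is polynomial in $k$. Therefore $g^k(z)=G(k,z)$ for $k=0,1,2,\dots$, where $G$ is a formal series in $z$ whose coefficients are polynomials in $k$. We have $G(0,z)=z$ and $G(k,z)=z+kNz+\cdots$. Define the formal vector field

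$$Y(z)=\partial_kG(0,z)=Nz+(\text{terms of degree}\ge2).$$

Write $F_\nu=a/b$ with $a,b$ holomorphic. Invariance gives

$$a(G(k,z))\,b(z)=a(z)\,b(G(k,z))\qquad(k=0,1,2,\dots).$$

On both sides, the coefficient of each monomial in $z$ is a polynomial in $k$. So the identity holds for all $k$, and differentiating it at $k=0$ gives $b\,da(Y)=a\,db(Y)$. Thus $dF_\nu(Y)=0$ in the fraction field $K$ of $\mathbb C[[z]]$.

The Hamiltonian vector fields of $F_1,\dots,F_n$ are linearly independent over $K$ and pairwise $\omega$-orthogonal. Their span $L\subset K^{2n}$ therefore equals its $\omega$-orthogonal complement $L^\omega$. The equations $dF_\nu(Y)=0$ say that $Y\in L^\omega=L$. So the fields $Y_1,Y_2$ obtained from $g_1,g_2$ both lie in $L$, and $\omega(Y_1,Y_2)=0$. The quadratic part of this identity is $\omega(N_1z,N_2z)=0$. ∎

## 3. Proof of Theorem 1

### Step 1. The hovering solution

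Use imaginary time $t=is$, and let a prime denote $d/ds$. Hamilton's equations become $v=-iq'$, $w=ip'$ and

$$q''=\frac q{r^3}-\frac p\rho,\qquad p''=\frac p{r^3}-\frac{3(p\cdot q)\,q}{r^5}. \tag{1}$$

In the local coordinates $(q,q',p,p')$,

$$\omega=i\sum_j(dq_j\wedge dp_j'+dp_j\wedge dq_j'). \tag{2}$$

Put $\sigma(s)=\sin(\sqrt2\,s)$ and $T=\pi/\sqrt2$. Then

$$\Gamma:\qquad q=(1,0),\quad r=1,\quad p=(-\sigma,0),\quad \rho=-\sigma$$

solves (1), since the two equations reduce to $q''=0$ and $p''=-2p$. Along $\Gamma$, the thrust exactly balances gravity. This solution is single-valued, and it lies in $\mathcal M$ for all $s\in\mathbb C\setminus T\mathbb Z$.

Linearize (1) along $\Gamma$, writing $\delta q=(\xi,y)$ and $\delta p=(\zeta,\eta)$. Since $\delta r=\xi$ and $\delta\rho=\zeta$, we get two uncoupled systems, one radial and one transverse:

$$\xi''=-2\xi,\qquad \zeta''=-2\zeta-6\sigma\xi, \tag{3}$$

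$$y''=y+\frac{\eta}{\sigma},\qquad \eta''=\eta+3\sigma y. \tag{4}$$

Let $m=\Gamma(T/2)$. We identify solutions of (3)–(4) near $s=T/2$ with their initial data in $T_m\mathcal M=\mathbb C^8$.

### Step 2. Two monodromy matrices

Let $\gamma_1$ and $\gamma_2$ be the positively oriented circles of radius $T/2$ centred at $0$ and at $T$, both based at $T/2$. Let $M_1$ and $M_2$ be the linear maps of $\mathbb C^8$ obtained by continuing solutions along them. System (3) has entire coefficients, so both maps are the identity on the radial variables.

In terms of $Z=(y,y',\eta,\eta')$, system (4) reads

$$Z'=\Big(\frac Rs+B(s)\Big)Z,\qquad RZ=\frac{\eta}{\sqrt2}\,e,\qquad e=(0,1,0,0).$$

Here $R^2=0$, and $B=\sum B_ks^k$ has real coefficients and converges for $|s|<T$. Frobenius' method [5, Ch. 4] gives a fundamental matrix

$$P(s)\,(I+R\log s),$$

where $P=\sum P_ks^k$ has real coefficients, converges for $|s|<T$, and has $P_0=I$.

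Indeed, substitution gives the recursion

$$(k-\operatorname{ad}R)P_k=\sum_{l<k}B_{k-1-l}P_l\qquad(k\ge1),$$

where $\operatorname{ad}R=[R,\cdot\,]$. Since $\operatorname{ad}R$ is nilpotent, $k-\operatorname{ad}R$ has an inverse of norm at most $C/k$ for some constant $C$. So the recursion has a real solution, majorized by $\exp\big(C\sum_k\|B_k\|s^{k+1}/(k+1)\big)$.

One turn around $0$ adds $2\pi i\,P(s)Rc$ to the solution $P(s)(I+R\log s)c$. The added term is a multiple of

$$Z_*(s)=P(s)e,$$

which is a solution holomorphic at $0$ with $Z_*(0)=e$.

From now on, $(y,y',\eta,\eta')$ denotes this particular solution $Z_*$. We have shown that

$$M_1z=z+\ell_1(z)E_1,\qquad E_1=(y,y',\eta,\eta')\big|_{s=T/2},$$

where $\ell_1$ is a nonzero linear form and the radial components of $E_1$ are zero. Also $\ell_1(E_1)=0$, because $Z_*$ is single-valued on $|s|<T$.

Since $\sigma(T-s)=\sigma(s)$, the substitution $s\mapsto T-s$ preserves (3)–(4). It exchanges the two circles and changes the sign of first derivatives. Hence

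$$M_2z=z+\ell_2(z)E_2,\qquad E_2=(y,-y',\eta,-\eta')\big|_{s=T/2},$$

with $\ell_2\ne0$ and $\ell_2(E_2)=0$.

### Step 3. Positivity

From $Z_*(0)=e$ we have $y=s+O(s^2)$ and $\eta=O(s^2)$. The second equation of (4) gives first $\eta=O(s^4)$, and then $\eta''=3\sqrt2\,s^2+O(s^3)$. So the real functions $y,y',\eta,\eta'$ are all positive for small $s>0$.

On $(0,T)$ every coefficient in (4) is positive. Hence these four functions increase as long as they are all positive, and so they stay positive on $(0,T)$. By (2),

$$\omega(E_1,E_2)=-2i\,(y\eta'+\eta y')\big|_{s=T/2}\ne0. \tag{5}$$

### Step 4. Conclusion

Suppose that $F_1,\dots,F_4$ are independent, commuting meromorphic first integrals. Cut $\gamma_j$ into short arcs and compose the corresponding local flows of (1) along $\Gamma$. Since $\Gamma$ is single-valued, the result is a holomorphic germ $g_j$ fixing $m$. Its derivative at $m$ is $M_j$, because the derivative of the flow solves the linearized equations. Every local flow preserves first integrals, so $F_\nu\circ g_j=F_\nu$.

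Apply Lemma 2 in the coordinates $(q,q',p,p')$ centred at $m$, with $N_jz=\ell_j(z)E_j$. We have $N_j^2=0$ because $\ell_j(E_j)=0$. The lemma gives

$$\ell_1(z)\,\ell_2(z)\,\omega(E_1,E_2)=0\qquad\text{for all }z\in\mathbb C^8.$$

The linear forms $\ell_1$ and $\ell_2$ are nonzero, so this contradicts (5). Theorem 1 is proved. ∎

## 4. An extension

This section is not needed for Theorem 1. The proof above used the first integrals only for $(q,v)$ near the hovering state, and it depends very little on the form of the force.

Let $d\ge2$ and $\varepsilon>0$. Let $f$ be real analytic near some $r_0>0$, with

$$f(r_0)=\varepsilon,\qquad f_r(r_0)<0,$$

where the subscript $r$ denotes differentiation. Time minimization for $\ddot q=-f(|q|)\,q/|q|+\varepsilon u$, $|u|\le1$, in $\mathbb R^d$ has the Hamiltonian

$$H_f=w\cdot v-\frac{f(r)}r\,p\cdot q+\varepsilon\rho .$$

For example, $f(r)=r^{-\kappa}$ with $r_0=\varepsilon^{-1/\kappa}$ is allowed for all $\kappa>0$ and $\varepsilon>0$.

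Put $q_0=(r_0,0,\dots,0)$. Let $W\subset\mathbb C^{2d}$ be any ball centred at $(q,v)=(q_0,0)$, small enough that $r=\sqrt{q\cdot q}$ and $f(r)/r$ are holomorphic on it. Set

$$\mathcal M_W=W\times\{(w,p,\rho)\in\mathbb C^{2d}\times\mathbb C^*:\ \rho^2=p\cdot p\}.$$

**Theorem 3.**

*(a) $H_f$ is not meromorphically Liouville integrable on $\mathcal M_W$.*

*(b) The real system does not have $2d$ independent commuting first integrals that are quotients of polynomials in $(w,p,|p|)$ whose coefficients are real analytic functions of $(q,v)$ near $(q_0,0)$.*

*Proof.* (a) With $h=f/r$, equations (1) become

$$q''=hq-\varepsilon\frac p\rho,\qquad p''=hp+\frac{h_r}{r}(p\cdot q)\,q.$$

Put $\alpha=\varepsilon/r_0>0$, $\beta=-f_r(r_0)>0$, $\sigma=\sin(\sqrt\beta\,s)$ and $T=\pi/\sqrt\beta$. Then $h(r_0)=\alpha$ and $h_r(r_0)=-(\alpha+\beta)/r_0$. So

$$q=q_0,\qquad p=(-\sigma,0,\dots,0),\qquad \rho=-\sigma$$

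is a solution. Its linearization splits into the radial system

$$\xi''=-\beta\xi,\qquad \zeta''=-\beta\zeta-f_{rr}(r_0)\,\sigma\xi,$$

which has entire coefficients, and $d-1$ copies of

$$y''=\alpha y+\frac{\varepsilon}{\sigma}\,\eta,\qquad \eta''=\alpha\eta+\frac{\alpha+\beta}{r_0}\,\sigma y.$$

This is (4) with different positive constants, so Steps 2 and 3 apply to each copy. Thus $N_j=M_j-I$ satisfies $N_j^2=0$, and $\omega(N_1z,N_2z)$ is not identically zero, even on one copy. Step 4 gives the contradiction.

(b) For small $W$, such integrals extend meromorphically to $\mathcal M_W$ when $|p|$ is replaced by $\rho$. Setting $u=p/\rho$ identifies $\mathcal M_W$ with

$$W\times\mathbb C^d\times\mathbb C^*\times\{u\in\mathbb C^d:u\cdot u=1\},$$

which is connected because $d\ge2$. By the identity theorem, the extensions are commuting first integrals and are independent on a dense open set. This contradicts (a). ∎

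Part (b) is a partial answer to the question about real first integrals raised in [1]. It does not cover arbitrary real analytic dependence on the adjoint variables.
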